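# Contact lines without mirror symmetry: a line of depinning fixed points and an exact disorder correlator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The renormalized disorder correlator $\Delta(w)$ of a contact line at depinning has so far been compared with a single universal curve. We show that this curve belongs to a continuous family. A substrate without mirror symmetry adds a gradient term to the equation of motion, and the ratio $\beta$ of this term to the capillary stiffness is exactly marginal. At one loop the Functional RG has a fixed point for every $\beta$, with a roughness exponent between $\epsilon/3$ and $\epsilon/2$. At $\beta=\infty$ we solve the problem exactly in the physical dimension $d=1$, for a broad class of disorder. The correlator is $\phi(W)/[\phi(W)+W\Phi(W)]$, where $\phi$ and $\Phi$ are the Gaussian density and distribution function. The third cumulant and the avalanche statistics follow in closed form. Expanding around this solution gives $\zeta=\frac12-\frac{1}{2\pi\beta}+\dots$

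---

The fixed-point function $\Delta(w)$ of the Functional RG (FRG) can be read off from the center-of-mass fluctuations of an interface held in a quadratic well [1]. Le Doussal, Wiese, Moulinet and Rolley measured it for contact lines [2], and found agreement with the one-loop prediction [3]. The theory is known to two loops for contact-line elasticity [4], to three loops for local elasticity [5], and to one loop in the quenched KPZ class [6]. Exact solutions exist for a single particle [7]. We know of none for an extended line in non-periodic, short-range disorder. Whether the measured curve singles out one universality class has thus remained open.

The question matters because experiments give a roughness exponent $\zeta\approx0.5$ [8], while the standard model gives $0.388$ [9]. Non-linear elasticity has been proposed as the cause [10]. Here we examine a linear term. Tang, Kardar and Dhar [11] showed that in an anisotropic medium the threshold depends on the slope of the interface. With local elasticity the resulting gradient term dominates, and gives $\zeta=1/2$ in $d=1$. The same exponent, and the avalanche exponent $\tau=4/3$, are known for directed sandpiles [12]. For a contact line the gradient term has the same dimension as the elastic force, so neither dominates. We determine the consequences for $\zeta$ and $\Delta(w)$.

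Let $u(x,t)$ be the position of the line on the plate, and $w$ the center of the well provided by gravity. A line of mean slope $s$ has threshold $f_c(s)=f_c+bs+\dots$, where $b=0$ if the substrate is statistically symmetric under $x\to-x$. On scales larger than the defects,

$$\eta\,\partial_tu=m^2(w-u)-K|\nabla|u-b\,\partial_xu+F(x,u),\qquad \beta:=b/K. \tag{1}$$

Here $K=\gamma\sin^2\theta$ for surface tension $\gamma$ and contact angle $\theta$ [13,14]. The force $F$ is stationary and short-range correlated in $u$, and uncorrelated in $x$. Higher powers of the slope are irrelevant by power counting for $\zeta<1$. Reflecting $x$ if necessary, we take $b\ge0$.

To estimate $b$, note that for dilute strong defects $f_c$ is proportional to the square of their width along the line [13]. Thin rods at an angle $\psi$ to the line then give $\beta\approx2(f_c/K)\tan\psi$, which need not be small.

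For slow forward driving, the center of mass $\bar u(w)$ of a line of length $L\to\infty$ defines

$$\Delta(w):=Lm^4\,\langle[\bar u(w)-w]\,\bar u(0)\rangle^c . \tag{2}$$

It scales as $\Delta(w)=L_m^{2\zeta-1}\tilde\Delta(w/L_m^{\zeta})$, with $L_m\propto m^{-2}$.

Shifting $u$ by a fixed function of $x$ leaves the law of $F$ unchanged. By this statistical tilt symmetry, the mean static response is exactly $G(q)=1/(m^2+K|q|+ibq)$. Neither $K$ nor $b$ is renormalized, and **$\beta$ is exactly marginal**. The same identity allows $\beta$ to be measured. For $|x|\ll L_m$, the mean displacement caused by a local force is

$$G(x)\simeq\frac{-\ln|x|+\frac{\pi}{2}\beta\,\mathrm{sign}\,x}{\pi K(1+\beta^2)}+\text{const}. \tag{3}$$

We first treat arbitrary $\beta$ in dimension $d=2-\epsilon$, with the gradient along one direction. The one-loop correction to the disorder is

$$\delta\Delta(u)=[\Delta(0)-\Delta(u)]\,\Delta''(u)\int_xG(x)^2-\Delta'(u)^2\int_xG(x)G(-x). \tag{4}$$

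In the first term both response lines leave the same vertex. In the second they run in opposite directions. This distinction is familiar from the moving glass [15]. The two terms in $\Delta'(0^+)\Delta'(u)$ carry the same loop integral and cancel, as they do for $b=0$.

The poles in $\epsilon$ of the two integrals in (4) are proportional to

$$\int_0^{2\pi}\!\frac{d\varphi}{2\pi}\frac1{|1+i\beta\cos\varphi|^{2}}=(1+\beta^2)^{-1/2},\qquad \int_0^{2\pi}\!\frac{d\varphi}{2\pi}\frac1{(1+i\beta\cos\varphi)^{2}}=(1+\beta^2)^{-3/2}.$$

Absorbing the first into $\tilde\Delta$ gives

$$L_m\partial_{L_m}\tilde\Delta=(\epsilon-2\zeta)\tilde\Delta+\zeta u\tilde\Delta'+[\tilde\Delta(0)-\tilde\Delta]\tilde\Delta''-\kappa\,\tilde\Delta'^2,\qquad \kappa=\frac1{1+\beta^2}. \tag{5}$$

Write a fixed point as $\tilde\Delta=\zeta Y$, and choose the unit of $u$ so that $Y(0)=1$. With $a:=\epsilon/\zeta-2$,

$$aY+uY'+(1-Y)Y''-\kappa Y'^2=0. \tag{6}$$

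For $\beta=0$ one has $a=1$ and $Y-\ln Y=1+u^2/2$, which is the curve used in [2].

Equation (6) has a positive, rapidly decaying solution for every finite $\beta$. To see this, use $\sigma:=-Y'(0^+)>0$ as a shooting parameter. The limit $u\to0$ in (6) fixes $a=\kappa\sigma^2$. In the variables $(1-Y)/u$ and $Y'$, eq. (6) is a Briot–Bouquet system at $u=0$, with eigenvalues $-1$ and $-2\kappa$. Hence each $\sigma$ gives one solution, analytic in $u$ and $\sigma$.

While $Y>0$, this solution is decreasing and convex. Indeed, a zero of $Y'$ would have $Y''<0$, and so cannot be reached from below. Likewise $Y''$ starts at $(1+a)/(1+2\kappa)>0$, and at a zero it would obey $(1-Y)Y'''=-(1+a)Y'>0$.

The functions $E:=-(1-Y)Y'-uY$ and $R:=-Y'/Y$ satisfy

$$E'=(1-\kappa)Y'^2+(a-1)Y,\qquad(1-Y)R'=a-uR+[1-(1+\kappa)Y]R^2. \tag{7}$$

Two behaviors occur:

(i) $Y$ crosses zero. This happens if $a>1$, because $E$ then increases from $0$ and $-Y'\ge E$.

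(ii) $R<u/2$ at some $u>2\sqrt a$, before any zero of $Y$. On the line $R=u/2$ one has $(1-Y)R'\le a-u^2/4<0$. So $R$ stays below this line, and $Y$ never vanishes. This happens if $\sigma<1/3$, because then $R(2)\le\sigma/(1-2\sigma)<1$.

The two sets of $\sigma$ are open, non-empty and disjoint, so some $\sigma$ lies in neither. For that value $Y$ is positive and $R\ge u/2$ at large $u$. It therefore decays at least like $e^{-u^2/4}$.

Integrating the first equation of (7) over $u>0$ gives $(1-a)\int Y=(1-\kappa)\int Y'^2$. Together with $a=\kappa\sigma^2$, this yields

$$\boxed{\ \zeta=\epsilon\,\frac{1+r\beta^2}{3+2r\beta^2}+O(\epsilon^2)\ },\qquad r:=\frac{\int Y'^2}{\sigma^2\int Y},\qquad \frac{Y''(0^+)}{\sigma^2}=\frac{2+r\beta^2}{3+\beta^2}. \tag{8}$$

The shape factor obeys $\frac12\le r\le2$ for all $\beta$. To prove it, we show that $R$ never decreases. Put $N:=(1+\kappa)YR^2-1$. Then $R'(0)=N(0)/(1+2\kappa)$, and $(1-Y)R''=RN$ wherever $R'=0$. Suppose $R'<0$ on a maximal interval. The interval ends, since $R\to\infty$, and $N\ge0$ at its end. As $N$ decreases along the interval, $N>0$ at its start. This forces $R$ to increase there, a contradiction.

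Thus $\sigma Y\le|Y'|\le\sigma$. Inserting this into $\int Y'^2\,du=\int_0^1|Y'|\,dY$ and $\int Y\,du=\int_0^1Y\,dY/|Y'|$ gives the bounds on $r$.

Consequently $\zeta$ lies strictly between $\epsilon/3$ and $\epsilon/2$ for $0<\beta<\infty$, and tends to these values at the two ends. At $\beta=0$ a quadrature gives $r=0.76$, so $\zeta=\frac\epsilon3(1+0.25\beta^2+\dots)$. We have not proved that the fixed point is unique or attractive for $\beta\ne0$. The bounds hold for every fixed point with the above decay.

At large $\beta$ the $\epsilon$-expansion can be avoided altogether. Put the line on the lattice $x\in\mathbb Z$, with a force $b(y_x-u_x)+F_x(u_x)$ on site $x$, where

$$y_x=(1-\mu)u_{x-1}+\mu w+k\,h_x,\qquad h_x=\sum_{i\ne0}\frac{u_{x+i}-u_{x-1}}{\pi i^2}. \tag{9}$$

Here $\mu=m^2/b=:1/L_m$ and $k=K/b$. This discretizes (1), with $\beta=1/k+O(1)$ at small $\mu$. We assume that the $F_x$ are independent copies of a stationary, continuous, bounded, non-constant process with finite range of dependence. No other property of their law is needed.

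Let $T_x(y)$ be the smallest $u$ with $b(u-y)\ge F_x(u)$. This map is non-decreasing. By Middleton's theorem [16], the forward-driven line is the smallest bounded solution of $u_x=T_x(y_x)$.

The displacement $\xi_x(y):=T_x(y)-y$ is bounded and stationary in $y$. Its mean only shifts $w$, and we set it to zero. Write its covariance as

$$\langle\xi(y)\xi(y+g)\rangle=D\,[1-\Gamma(g)],\qquad\Gamma(0)=0 .$$

Then $D>0$, $0\le\Gamma\le2$, and $\Gamma(g)=1$ beyond a microscopic distance $g_*$.

Now set $k=0$. The solution is built from left to right, so $y_x$ depends only on the disorder to the left of $x$. The numbers $\xi_x:=\xi_x(y_x)$ are therefore independent and identically distributed, and

$$u_x-w=\sum_{j\le x}(1-\mu)^{x-j}\,\xi_j . \tag{10}$$

The line is a random walk below $L_m$, so $\zeta=1/2$.

To find $\Delta(w)$ we follow two lines in the same sample, with the well at $0$ and at $w>0$. Their gap $g_x:=y_x(w)-y_x(0)\ge0$ is a stationary Markov chain:

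$$g_{x+1}=(1-\mu)(g_x+\chi_x)+\mu w,\qquad\langle\chi_x|g_x\rangle=0,\qquad\langle\chi_x^2|g_x\rangle=2D\,\Gamma(g_x). \tag{11}$$

Here $\chi_x$ is the difference of the two noises. Noises at different sites are uncorrelated, also between the two lines. Inserting (10) into (2) gives the identity

$$\Delta(w)=b^2D\,\langle1-\Gamma(g)\rangle . \tag{12}$$

For the same reason, averaging over a finite length, as in [2], changes the correlator only by a factor independent of $w$.

Introduce $w_m:=\sqrt{D/\mu}$, $X:=g/w_m$ and $W:=w/w_m$. From (11), $\langle X\rangle=W$, and both $\mu|X-W|$ and the step $\delta X$ are uniformly $O(\sqrt\mu)$. The conditional moments of the step are

$$\langle\delta X\rangle=\mu(W-X),\qquad\langle\delta X^2\rangle=2\mu\Gamma+O\big(\mu^{3/2}(1+X)\big).$$

Moreover $1-\Gamma$ vanishes unless $X\le g_*/w_m=O(\sqrt\mu)$. Taylor expansion of a smooth function $f$ thus gives

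$$\langle f(X_{x+1})|X_x=X\rangle-f(X)=\mu\big[\mathcal Lf(X)-(1-\Gamma)f''(0)\big]+O\big(\mu^{3/2}(1+X)\big), \tag{13}$$

where $\mathcal L:=\partial_X^2+(W-X)\partial_X$. The error constant involves only $f''$ and $f'''$ within $O(\sqrt\mu)$ of $X$.

Let $\phi$ and $\Phi$ be the standard Gaussian density and distribution function, and choose $f'(X)=\Phi(W-X)/\phi(W-X)$. Then $\mathcal Lf=-1$ and $f''(0)=-1-W\Phi(W)/\phi(W)$, while $f''$ and $f'''$ are bounded on $X\ge0$. The left side of (13) has zero stationary average. Using (12),

$$\boxed{\ \frac{\Delta(w)}{\Delta(0)}=\mathcal Y(W)+O(\sqrt\mu),\qquad\mathcal Y(W)=\frac{\phi(W)}{\phi(W)+W\,\Phi(W)}\ } \tag{14}$$

uniformly for bounded $W\ge0$, with $\Delta(0)=b^2D$.

This proves convergence to a universal fixed-point function: the disorder enters only through $D$. The function has a linear cusp and a Gaussian tail,

$$\mathcal Y=1-\sqrt{\tfrac\pi2}\,W+\big(\tfrac\pi2-1\big)W^2+\dots,\qquad\mathcal Y\simeq\phi(W)/W\quad(W\to\infty).$$

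It is the fraction of the length over which the two lines coincide on the scale $w_m$. Their gap is a confined version of the sticky diffusion that appears in the Brownian net [17].

The higher cumulants follow from the same expansion. Measure lengths in units of $L_m$ and heights in units of $w_m$. Let $\Theta(\lambda)$ be the cumulant generating function, per unit length, of the area swept between $0$ and $w$. It is the limit $\mu\to0$ of

$$\Theta_\mu(\lambda):=\lim_{L\to\infty}\frac1{\mu L}\ln\Big\langle e^{\lambda\mu\sum_{x=1}^LX_x}\Big\rangle .$$

To compute it, we seek $f>0$ with $(\mathcal L+\lambda X)f=\Theta f$ and $f''(0)=0$. Let $H_n(t)$ be the Hermite function, that is, the solution of $H''-tH'+nH=0$ that behaves as $t^n$ for $t\to\infty$. It obeys $H_n'=nH_{n-1}$. Substitution shows that $f=e^{\lambda X}H_n(X-W-2\lambda)$ solves the equation. The boundary condition is equivalent to $Wf'(0)=\Theta f(0)$. Hence

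$$\Theta=\lambda W+\lambda^2-n,\qquad\lambda^2=n\left[1+W\,\frac{H_{n-1}(-W-2\lambda)}{H_n(-W-2\lambda)}\right], \tag{15}$$

where $n$ is the root that vanishes with $\lambda$.

For small real $\lambda$, $f$ is positive and the ratios $f^{(j)}/f$, $j\le3$, are bounded. Equation (13) then reads

$$\langle f(X_{x+1})|X\rangle=f(X)\exp\!\big[\mu(\Theta-\lambda X)+O\big(\mu^{3/2}(1+X)\big)\big].$$

We iterate this, noting that $X$ is bounded at fixed $\mu$. For some constant $C$,

$$\Theta_\mu(\lambda-C\sqrt\mu)-C\sqrt\mu\;\le\;\Theta(\lambda)\;\le\;\Theta_\mu(\lambda+C\sqrt\mu)+C\sqrt\mu .$$

Since $\Theta$ is continuous, $\Theta_\mu\to\Theta$. The quantities below are those of this scaling limit.

With $H_0=1$ and $H_{-1}(-t)=\Phi(t)/\phi(t)$, eq. (15) gives

$$\Theta=W\lambda+(1-\mathcal Y)\lambda^2+2W\mathcal Y\,\lambda^3+O(\lambda^4). \tag{16}$$

The third cumulant is therefore exactly $12\,W\mathcal Y(W)$. Ref. [2] plots $\hat Q$, one sixth of the integrated third cumulant, against the measured correlator $\hat\Delta$. For averaging lengths large compared with $L_m$, we obtain

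$$\frac{\hat Q(w)}{\hat\Delta(0)^2}=2\int_0^WdW'\,W'\,\mathcal Y(W'). \tag{17}$$

The form used in [2] is $A(1-\mathcal Y)^2$. The exact ratio of (17) to $(1-\mathcal Y)^2$ is $2/\pi=0.64$ at $W\to0$, and $0.72$ at $W\to\infty$. The proportionality is thus a good approximation, but not an identity.

The statistics of avalanche sizes $S$ is contained in the term of $\Theta$ linear in $W$ [18]. From (15), with $S$ in units of $w_mL_m$,

$$\frac{\langle e^{\lambda S}-1\rangle}{\langle S\rangle}=\lambda+\lambda^2\,\frac{H_{\lambda^2-1}(-2\lambda)}{H_{\lambda^2}(-2\lambda)}=\lambda+\sqrt{\tfrac\pi2}\,\lambda^2+2\lambda^3+\dots \tag{18}$$

The same special functions govern the first-passage area of an Ornstein–Uhlenbeck process [19]. Expression (18) equals $f'(0)/f(0)$ at $W=0$. For $\lambda\to-\infty$, $f$ tends to $\mathrm{Ai}(|\lambda|^{1/3}X)$, so (18) scales as $-|\lambda|^{1/3}$. This recovers $\tau=4/3$ [12].

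In physical units, the moments give

$$S_m:=\frac{\langle S^2\rangle}{2\langle S\rangle}=\sqrt{\frac\pi2}\,w_mL_m=\frac{|\Delta'(0^+)|}{m^4},\qquad\frac{\langle S^3\rangle\langle S\rangle}{3\langle S^2\rangle^2}=\frac2\pi .$$

These agree with the cusp of (14) and with the small-$W$ amplitude of (17).

Table 1 compares the two ends of the line. For this purpose both correlators are normalized to unit height and unit area, using $\int_0^\infty\mathcal Y=0.648$.

| | $\beta=0$ | $\beta=\infty$, exact | experiment |
|---|---|---|---|
| $\zeta$ | $0.388$ [9] | $1/2$ | $\approx0.5$ [8] |
| slope at the origin | $0.775$ (one loop) | $0.812$ | rounded [2] |
| $\Delta(0)\Delta''(0^+)/\Delta'(0^+)^2$ | $2/3$ (one loop) | $2-4/\pi$ | – |
| $A$ | $0.48\pm0.13$ [2] | $2/\pi$ | $0.53$ and $0.77$ [2] |

*Table 1. The measured values of $A$ come from the third cumulant and from the avalanche sizes, respectively.*

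The two curves are very close. At abscissa $0.77$, for instance, they take the values $0.515$ and $0.505$. Their slopes at the origin differ by less than the 5% error quoted in [2] for $\Delta'$. At this accuracy, agreement with the one-loop curve does not distinguish $\zeta=0.39$ from $\zeta=1/2$.

Finally we restore the capillary force to first order in $k$, staying in $d=1$. Let $u$ be the line at $k=0$, and $u^x$ the line obtained from it by raising $y_x$ by $\delta>0$. For an observable $O$,

$$\frac{d\langle O\rangle}{dk}\Big|_{k=0}=\sum_x\lim_{\delta\to0^+}\frac1\delta\,\big\langle h_x[u]\,\big(O[u^x]-O[u]\big)\big\rangle . \tag{19}$$

Where the line responds smoothly, this is ordinary linear response. Near a jump at $y_x=y^*$ there are a lower and an upper continuation. Forward driving selects the upper one exactly when the lower one is unstable, that is, when $y_x+kh_x[\text{lower}]>y^*$. The threshold $y^*$ is uniformly distributed, by stationarity. The probability transferred to the upper line is thus proportional to $kh_x[\text{lower}]$, for either sign of $h_x$. Two such switches contribute only at order $k^2$.

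Take $O=\Xi^2/L$ with $\Xi:=\mu\sum_x(u_x-w)$. Since $\langle\Xi\rangle=0$ at $k=0$, the first-order change of $\langle O\rangle$ is that of $\Delta(0)/b^2$.

Place the kick at $x=0$, and mark the upper line by a prime. Then $\Xi=\sum_j\xi_j$ and $\Xi'=\delta+\sum_j\xi'_j$. The gap $g_j$ obeys (11) with $w=0$ and $g_0=\delta$. By (10), $h_0=\sum_jJ_j\xi_j$, with

$$\sum_jJ_j=0,\qquad J_j=\sum_{i\ge j}\frac{(1-\mu)^{i-j}}{\pi i^2}\quad(j\ge1).$$

In particular $J_j\simeq1/(\pi j)$ for $1\ll j\ll L_m$.

On each line, the noise beyond site $j$ has zero mean and is independent of everything up to $j$. Expanding the squares therefore gives exactly

$$\langle\xi_j(\Xi'^2-\Xi^2)\rangle=2D\delta-2D\,\langle\Gamma(g_j)\,\Xi'_{<j}\rangle+\langle\xi_j(\xi_j'^2-\xi_j^2)\rangle, \tag{20}$$

where $\Xi'_{<j}:=\delta+\sum_{0\le i<j}\xi'_i$. The first term drops out of (19) because $\sum_jJ_j=0$. The other two vanish for $j<0$, and are cut off by the decay of the gap for $j\gg L_m$.

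For $1\ll j\ll L_m$ the gap is an unbiased walk of mean $\delta$. It survives with probability of order $\delta/\sqrt j$, and then $g_j\sim\sqrt j$ and $\Gamma=1$. The last term of (20) is thus $O(\delta/\sqrt j)$. In the middle term write

$$2\,\Xi'_{<j}\simeq g_j+\delta+\sum_{0\le i<j}(\xi_i+\xi'_i).$$

The gap contributes $\langle\Gamma(g_j)g_j\rangle\to\delta$, and the constant contributes $O(\delta^2)$. The increments of the last sum are uncorrelated with those of the gap, because $\xi_i$ and $\xi_i'$ have equal conditional variances. In the diffusive limit this sum is an independent Brownian motion of zero mean, and does not contribute.

The last two terms of (20) therefore tend to $-D\delta$. Summing them against $J_j$ gives, to logarithmic accuracy,

$$\Delta(0)=b^2D\Big[1-\frac k\pi\ln L_m+\dots\Big].$$

Since $k$ does not flow, the logarithm exponentiates to $\Delta(0)\sim L_m^{2\zeta-1}$, with

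$$\boxed{\ \zeta=\frac12-\frac1{2\pi\beta}+\dots\qquad(d=1,\ \beta\gg1)\ } \tag{21}$$

The coefficient is independent of the disorder. This confirms, without the $\epsilon$-expansion, that $\zeta$ varies continuously with $\beta$.

For orientation only, one can interpolate using $\rho=\frac12+\frac1\pi\arctan\beta$, the fraction of the response $G$ that lies at $x>0$. The simplest form that is even in $\beta$ and matches (21) is $\zeta\approx\frac12[1-\rho(1-\rho)]$. It gives $3/8$ at $\beta=0$, close to the numerical value $0.388$.

In summary, contact-line depinning is governed by a line of fixed points, of which the standard class is the mirror-symmetric one. At the opposite end, the correlator (14) and the generating function (15) are proved for the lattice model, with no loop expansion. Equations (8) and (21) are perturbative RG results, to first order in $\epsilon$ and in $1/\beta$ respectively. We do not claim that the substrates of [2,8] had a large $\beta$, and a value $\zeta\approx0.5$ on a truly mirror-symmetric substrate remains unexplained. The predictions can be tested by printing elongated defects, varying their angle to the line, and measuring $\beta$ from (3) together with $\zeta$ and $\Delta(w)$.
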